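\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{cite}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\DsDs}{D_{s}^{\ast}\bar{D}_{s}^{\ast}}

\begin{document}
\title{A sharp unitarity bound on threshold and interference effects
in the $X(4260)$ signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive an upper limit on how fast a production cross section can vary
below a threshold, in terms of resonance poles, time delay, and a threshold
integral controlled by unitarity. It holds for any number of coupled channels,
for any form factors, and to all orders in rescattering. The limit is attained
by an explicit line shape, which is a unitary and analytic counterpart of the
cusp-plus-interference formula proposed for the $X(4260)$ by van Beveren and
Rupp \cite{BR}. Under stated assumptions on the background and on the
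$\DsDs\to J/\psi\,\pi\pi$ rate, two independent BESIII data sets each exceed
the pole-free limit by about four standard deviations. The bound does not
decide whether the required pole differs from the $\psi(4160)$.
\end{abstract}

The BESIII Collaboration has resolved the $X(4260)$ enhancement \cite{BABAR}
in $e^{+}e^{-}\to J/\psi\,\pi^{+}\pi^{-}$ into a narrow peak and a shoulder
\cite{BES17,BES22}. A Breit-Wigner fit gives the peak a mass of
$(4221.4\pm1.5\pm2.0)$~MeV and a width of $(41.8\pm2.9\pm2.7)$~MeV
\cite{BES22}. Its lower flank is very steep. The $J/\psi\,\pi^{0}\pi^{0}$
cross section triples between 4200 and 4219~MeV \cite{BES20}, while the
$\DsDs$ channel only opens at $E_{0}=4224.4$~MeV \cite{PDG}.

Long before these measurements, van Beveren and Rupp \cite{BR} attributed the
signal to a cusp at $E_{0}$, modulated by the interference of a fast and a
slow process. At total energy $E$, with $4p^{2}=E^{2}-E_{0}^{2}$, they added
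to a smooth background a term proportional to
\begin{equation}
\left[1+\alpha\cos\left((E-E_{0})\Delta T\right)\right]e^{-|pr_{0}|^{2}} ,
\label{old}
\end{equation}
where $\alpha=0.4$, $\Delta T=85$~GeV$^{-1}$, and $r_{0}$ equals
4.2~GeV$^{-1}$ below threshold and 2.5~GeV$^{-1}$ above. Later proposals
without a new state invoke the interference of known charmonia \cite{CHL}, or
a $\DsDs$ loop fed by the $\psi(4160)$ \cite{CG}. Fits to the BESIII data, on
the other hand, favor a pole near 4.22~GeV \cite{CLM,Detten,Nakamura,Dong26}.

Each of these conclusions rests on a parametrized amplitude. The same is true
of the general criteria known to us for telling cusps from poles. They employ
separable interactions with Gaussian form factors \cite{GHWZ,ZX}, or a
low-momentum expansion at an $S$-wave threshold \cite{DGZ}, whereas
$\DsDs$ is produced in a $P$-wave. Below we obtain a criterion which needs no
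parametrization. We first bound the analytic continuation of a cross section,
then convert this into a limit on its slope, next construct the line shape
that attains the limit, and lastly compare with the data.

We measure energies from the center of a window $|E|\leq\Lambda$ containing
$E_{0}$, and consider any finite number of channels with $J^{PC}=1^{--}$.
Those labeled $o$ are open throughout the window. Those labeled $t$ open at or
above $E_{0}$, in arbitrary partial waves. We make two assumptions.

(i) The $S$-matrix of the open channels is unitary and symmetric, and the
vector of production amplitudes obeys the unitarity relation $F=SF^{\ast}$
\cite{Watson}.

(ii) The blocks $S_{oo}$ and $F_{o}$ are analytic in the half-disk
$\Omega=\{|z|<\Lambda,\ \Imag z>0\}$ of the physical sheet and continuous up
to its boundary, on which $\det S_{oo}\neq0$.

\noindent
Since $S_{oo}$ is unitary below $E_{0}$, its continuation through that part of
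the axis is $[S_{oo}(z^{\ast})^{\dagger}]^{-1}$. A zero of $\det S_{oo}$ at
$M+i\Gamma/2$ is therefore the same thing as a resonance pole at
$M-i\Gamma/2$ on the adjacent sheet.

Let $\Pi$ be the diagonal projector on the observed $o$ channels, here those
of $J/\psi\,\pi\pi$. We normalize $F$ such that $\sigma=|\Pi F_{o}|^{2}$ is
the observed cross section, and $\sigma_{t}=|F_{t}|^{2}$ is the cross section
for producing the $t$ channels. Define
\begin{equation}
\tilde\sigma(z)=F_{o}^{T}\,\Pi\,S_{oo}^{-1}F_{o} ,
\qquad
\varepsilon(E)=\left\|\Pi\,S_{ot}S_{tt}^{-1}\right\|
=\max_{v}\frac{|\Pi S_{ot}v|}{|S_{tt}v|} .
\label{defs}
\end{equation}
Thus $\varepsilon^{2}$ is the probability that an incoming $t$ state turns
into the observed final state, divided by the probability that it stays in the
$t$ channels, maximized over such states.

The function $\tilde\sigma$ is meromorphic in $\Omega$, with poles only at
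resonances. Below $E_{0}$ we have $S_{oo}^{-1}F_{o}=F_{o}^{\ast}$, so that
$\tilde\sigma=\sigma$. Above $E_{0}$, the off-diagonal block of
$SS^{\ast}=1$ gives $S_{oo}^{-1}S_{ot}=-(S_{ot}S_{tt}^{-1})^{\ast}$. The
inverse exists because $|\det S_{tt}|=|\det S_{oo}|$. The relation
$F_{o}=S_{oo}F_{o}^{\ast}+S_{ot}F_{t}^{\ast}$ then becomes
\[
S_{oo}^{-1}F_{o}=\left(F_{o}-S_{ot}S_{tt}^{-1}F_{t}\right)^{\ast} .
\]
Multiplying by $F_{o}^{T}\Pi$ and applying the Cauchy-Schwarz inequality, we
find
\begin{equation}
|\tilde\sigma-\sigma|^{2}\leq\varepsilon^{2}\sigma_{t}\,\sigma
\qquad (E>E_{0}) .
\label{disc}
\end{equation}
For a single $o$ channel, this is a form of the inequality of Eidelman and
{\L}ukaszuk \cite{EL}.

Equation~(\ref{disc}) shows that the two sides of a cusp cannot be chosen
independently, as is done in Eq.~(\ref{old}). At
$E-E_{0}=2\pi/\Delta T=74$~MeV, the continuation of the subthreshold branch of
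that expression is 16.1 times its threshold value, whereas the branch above
threshold is 0.37 times that value. For a threshold value of 30~pb and
$\sigma\leq45$~pb, as appropriate for $J/\psi\,\pi^{0}\pi^{0}$, this would
require $\varepsilon^{2}\sigma_{t}$ of about 5~nb or more. The $\DsDs$ cross
section is only about 0.44~nb at 4.26~GeV \cite{CLEO}, close to its first
maximum \cite{BES23}. However, a slightly different curve can have a very
different continuation. We therefore need a statement about the measured
values themselves.

To this end, enclose the cross section in a band,
$\sigma_{-}\leq\sigma\leq\sigma_{+}$ for $|E|\leq\Lambda$. The edges
$\sigma_{\pm}$ may be constants, or real rational functions that are finite
and distinct on the boundary of $\Omega$. Introduce an angle
$0\leq\theta\leq\pi$ and a meromorphic function $g$ by
\begin{equation}
\cos\theta(E)=\frac{\sigma_{+}+\sigma_{-}-2\sigma}{\sigma_{+}-\sigma_{-}} ,
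\qquad
g(z)=\frac{\sigma_{+}+\sigma_{-}-2\tilde\sigma}{\sigma_{+}-\sigma_{-}} .
\label{angle}
\end{equation}
Above threshold, define $u\geq0$ by
\begin{equation}
\sinh^{2}u=\varepsilon^{2}q ,
\qquad
q=\frac{\sigma\,\sigma_{t}}{(\sigma-\sigma_{-})(\sigma_{+}-\sigma)} .
\label{udef}
\end{equation}
Let $z_{n}=M_{n}+i\Gamma_{n}/2$ be the poles of $g$ in $\Omega$, counted with
multiplicity. For a constant band, all of them are resonances. Everything
outside the window is summarized by two numbers $T,L\geq0$, chosen such that
\begin{equation}
|g(z)|\leq e^{T\Imag z}\sinh L
\qquad\mbox{on the arc } |z|=\Lambda .
\label{arc}
\end{equation}
The exponential accommodates interfering processes whose durations differ by
up to $T$.

Our main result is the following. \emph{Under assumptions (i) and (ii), at
every energy $-\Lambda<E<E_{0}$ where $\sigma\neq\sigma_{\pm}$,}
\begin{equation}
\left|\frac{d\theta}{dE}\right|\leq
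\sum_{n}\frac{\Gamma_{n}}{(E-M_{n})^{2}+\Gamma_{n}^{2}/4}
+T
+\frac{1}{\pi}\int_{E_{0}}^{\Lambda}K(E,E')\,u(E')\,dE'
+\frac{4\Lambda L}{\pi(\Lambda^{2}-E^{2})} ,
\label{main}
\end{equation}
\emph{where} $K(z,E')=|E'-z|^{-2}-\Lambda^{2}|\Lambda^{2}-zE'|^{-2}$.
For a constant band, the left-hand side equals
$|d\sigma/dE|/\sqrt{(\sigma-\sigma_{-})(\sigma_{+}-\sigma)}$. The slope is
thus compared with the height of the signal itself, so the bound remains
useful for rare decay modes. No residue or relative phase enters.

For the proof, write $g=\cos(a+ih)$ with $a$ real and $h\geq0$. As a function
of $g$, $h=\ln|g+\sqrt{g^{2}-1}|$ is the Green function of the complement of
$[-1,1]$. It vanishes on that segment, is continuous and subharmonic in the
whole plane, and grows like $\ln|g|$ \cite{Ransford}. Hence
\[
V(z)=h(g(z))-\sum_{n}\ln\left|\frac{z-z_{n}^{\ast}}{z-z_{n}}\right|-T\Imag z
\]
is subharmonic in $\Omega$, because the logarithmic singularities cancel, and
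is continuous up to the boundary. We estimate $V$ on the three parts of that
boundary. On the axis below $E_{0}$, $g=\cos\theta$ and so $V=0$. On the arc,
$\sinh h\leq|g|\leq\sinh(L+T\Imag z)$ and the logarithms are nonnegative, so
$V\leq L$. On the axis above $E_{0}$, we use the identity
\[
|\cos(a+ih)-\cos\theta|^{2}
=(\cos a-\cos\theta\cosh h)^{2}+\sin^{2}\theta\,\sinh^{2}h .
\]
Together with Eqs.~(\ref{disc})--(\ref{udef}), it yields
\[
\sinh^{2}h\leq\frac{|g-\cos\theta|^{2}}{\sin^{2}\theta}
=\frac{|\tilde\sigma-\sigma|^{2}}{(\sigma-\sigma_{-})(\sigma_{+}-\sigma)}
\leq\sinh^{2}u ,
\]
so that $V\leq u$ there.

A subharmonic function lies below the Poisson integral of its boundary values.
For the half-disk, this gives
\[
V(z)\leq\frac{\Imag z}{\pi}\int_{E_{0}}^{\Lambda}K(z,E')\,u(E')\,dE'
+\frac{2L}{\pi}\arg\frac{\Lambda+z}{\Lambda-z} .
\]
Now put $z=E+iy$ with $E<E_{0}$. By Schwarz reflection, $g$ is analytic at
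$E$. Since $|g(E)|<1$, so is $\arccos g$, and therefore
$h=y\,|d\theta/dE|+O(y^{2})$. Dividing by $y$ and letting $y\to0$, we arrive
at Eq.~(\ref{main}).

Suppose the assumptions hold in the entire upper half-plane, with finitely
many poles and $|g|\leq C|z|^{N}e^{T\Imag z}$ at large $|z|$. Then
$L=O(\ln\Lambda)$, and the limit $\Lambda\to\infty$ leaves
\begin{equation}
\left|\frac{d\theta}{dE}\right|\leq
\sum_{n}\frac{\Gamma_{n}}{(E-M_{n})^{2}+\Gamma_{n}^{2}/4}
+T+\frac{1}{\pi}\int_{E_{0}}^{\infty}\frac{u(E')\,dE'}{(E'-E)^{2}} .
\label{global}
\end{equation}
With only the first or only the second term, this is the Bernstein-Szeg\H{o}
inequality for rational \cite{BEZ} or entire \cite{DS} functions. The use of
Green functions for such inequalities is also familiar in approximation theory
\cite{Baran}. What we add is the threshold term dictated by unitarity, and the
fact that a unitary $S$-matrix saturates all three terms at once.

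Indeed, \emph{for any finite set of poles, any $T\geq0$, and any H\"older
continuous $u\geq0$ with compact support in $[E_{0},\infty)$, there is a
two-channel system for which Eq.~(\ref{global}) is an equality below
threshold.} Take $\sigma_{-}=0$, a constant $\sigma_{+}$, and any real
$\varphi_{0}$. With $C[f](z)=\pi^{-1}\int f(E')\,dE'/(E'-z)$, let
\[
W=e^{i(\varphi_{0}+Tz+C[u])}\prod_{n}\frac{z-z_{n}}{z-z_{n}^{\ast}} ,
\qquad
Q=e^{\frac{i}{2}C[\ln\cosh u-u]} ,
\]
and
\[
S_{oo}=WQ^{2} ,
\qquad
F_{o}=\sqrt{\sigma_{+}}\;Q\,\frac{W-1}{2i} .
\]
Both functions are bounded and analytic in the upper half-plane, with
$|S_{oo}|\leq1$. On the real axis we may write $W=e^{i\varphi-u}$ and
$Qe^{(i\varphi-u)/2}=\sqrt{\eta}\,e^{i\delta}$, with real phases $\varphi$ and
$\delta$, and $\eta=1/\cosh u$. Above threshold, we complete the system by
\[
S=\begin{pmatrix}
\eta\,e^{2i\delta} & ie^{i\delta}\tanh u\\
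ie^{i\delta}\tanh u & \eta
\end{pmatrix} ,
\qquad
F=\sqrt{\sigma_{+}\eta}
\begin{pmatrix}
e^{i\delta}\sin\frac{\varphi+iu}{2}\\[3pt]
\cos\frac{\varphi-iu}{2}
\end{pmatrix} .
\]
This $S$ is unitary and symmetric. The two rows of $F=SF^{\ast}$ are the
addition formulas for $\sin(A-iu)$ and $\cos(A^{\ast}+iu)$, with
$A=(\varphi+iu)/2$. Below threshold, the first row holds with $u=0$. The
cross section is
\begin{equation}
\sigma(E)=\frac{\sigma_{+}}{2}\left[1-\eta(E)\cos\varphi(E)\right] ,
\label{shape}
\end{equation}
where, up to a constant,
\begin{equation}
\varphi(E)=2\sum_{n}\arctan\frac{E-M_{n}}{\Gamma_{n}/2}+TE
+\frac{1}{\pi}\,\mathrm{P}\!\int\frac{u(E')\,dE'}{E'-E} .
\label{phase}
\end{equation}
Moreover, $\sigma_{t}=\sigma_{+}-\sigma$ and $\varepsilon=\sinh u$, so that
Eq.~(\ref{udef}) returns the prescribed $u$. The function $g=(W+W^{-1})/2$ has
the prescribed poles and growth. Below threshold $\cos\theta=\cos\varphi$, and
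$d\varphi/dE$ is the right-hand side of Eq.~(\ref{global}), as claimed.

Without poles, Eq.~(\ref{shape}) has the same two ingredients as
Eq.~(\ref{old}), namely a threshold and a delay, but it satisfies unitarity
and analyticity exactly. The elasticity $\eta$ takes the place of $\alpha$,
and the threshold acts through a dispersive phase instead of an adjustable
envelope. No choice of form factors gives a steeper subthreshold flank for the
same band, $u$, and $T$.

The unknowns $\varepsilon$, $T$, and $z_{n}$ can also be traded for one
physical quantity, the Wigner-Smith delay $\tau=d\arg\det S/dE$ \cite{Smith}.
It equals $2\pi$ times the density of states \cite{DMB}. Take a constant band,
and let $F_{o}$ be bounded and $\|S_{oo}\|\leq1$ in the upper half-plane. The
latter condition expresses causality, with phases referred to the edge of the
interaction region. Let $\det S_{oo}$ have finitely many zeros, and let
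$\eta=|\det S_{oo}|$ stay away from zero on the axis. The canonical
factorization of bounded analytic functions \cite{Garnett} writes
$\det S_{oo}$ as a Blaschke product times $e^{iTz}$ times an outer function,
for some $T\geq0$. Below threshold, this gives
\begin{equation}
\tau=\sum_{n}\frac{\Gamma_{n}}{(E-M_{n})^{2}+\Gamma_{n}^{2}/4}
+T+\frac{1}{\pi}\int_{E_{0}}^{\infty}\frac{\ln(1/\eta)\,dE'}{(E'-E)^{2}} ,
\label{tau}
\end{equation}
where the sum runs over all the zeros. As $g\det S_{oo}$ is bounded,
Eq.~(\ref{global}) holds with this $T$. Unitarity implies
$\varepsilon^{2}\leq\|S_{tt}^{-1}\|^{2}-1\leq\eta^{-2}-1$, and hence
\[
e^{u}\leq1+2\varepsilon\sqrt{q}\leq\sqrt{(1+\varepsilon^{2})(1+4q)}
\leq\frac{\sqrt{1+4q}}{\eta} .
\]
Comparing Eqs.~(\ref{global}) and (\ref{tau}), we obtain
\begin{equation}
\tau(E)\geq\left|\frac{d\theta}{dE}\right|
-\frac{1}{2\pi}\int_{E_{0}}^{\infty}\frac{\ln(1+4q)\,dE'}{(E'-E)^{2}} .
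\label{levels}
\end{equation}
The right-hand side contains nothing but production cross sections.

Let us now apply Eq.~(\ref{main}) to the $X(4260)$. We center the window at
4210~MeV and take $\Lambda=125$~MeV, so that it starts just above the
$D_{s}\bar{D}_{s}^{\ast}$ threshold. Table~\ref{data} lists a selection of the
data. The charged-mode values are divided by $2.2=1.056/0.48$, which accounts
for vacuum polarization and for the measured isospin ratio \cite{BES20}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{||c||c|c||c||}
\hline\hline
energy (MeV) & $J/\psi\,\pi^{0}\pi^{0}$ \cite{BES20} &
$J/\psi\,\pi^{+}\pi^{-}/2.2$ \cite{BES22} & Eq.~(\ref{fano})\\
\hline\hline
4086 & $8.96\pm3.04$ & $7.22\pm1.32$ & 15.0\\
4127 & & $5.47\pm0.44$ & 10.0\\
4157 & & $5.38\pm0.44$ & 7.3\\
4178 & $5.00\pm0.34$ & $5.99\pm0.17$ & 16.0\\
4189 & $7.03\pm0.90$ & & 28.2\\
4200 & $10.62\pm1.08$ & & 41.3\\
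4210 & $22.12\pm1.57$ & & 48.7\\
4219 & $32.66\pm1.87$ & $32.17\pm0.86$ & 51.3\\
4226 & $38.84\pm1.40$ & & 51.5\\
4236 & $40.88\pm2.04$ & & 50.5\\
4244 & $34.59\pm1.75$ & $33.93\pm0.83$ & 49.2\\
4258 & $29.29\pm1.30$ & & 46.8\\
4278 & $25.32\pm2.58$ & & 43.7\\
4308 & $21.32\pm4.91$ & & 40.4\\
\hline\hline
\end{tabular}
\end{center}
\caption[]{\small
Selected BESIII cross sections in pb, with statistical errors. The last column
gives the upper band edge used when the $\psi(4160)$ is admitted.}
\label{data}
\end{table}

We choose $\sigma_{-}=3$~pb and $\sigma_{+}=50$~pb, and assume that $\sigma$
also stays in this band between the scan points. Above threshold, we assume
$10~\mbox{pb}\leq\sigma\leq\sigma_{+}-5$~pb, which gives
$q\leq0.22\,\sigma_{t}/\mbox{pb}$. Since $\varepsilon^{2}$ and $\sigma_{t}$
each start like $p^{3}$ in a $P$-wave, we allow any rescattering with
\begin{equation}
\varepsilon^{2}\sigma_{t}\leq
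w\,\min\left\{1,\left(\frac{E-E_{0}}{20~\mbox{MeV}}\right)^{3}\right\} .
\label{onset}
\end{equation}
This ceiling includes the $D\bar{D}_{1}(2420)$ channel, from 4.29~GeV on. Put
$s^{2}=0.22\,w/\mbox{pb}$. Then $\sinh u$ is at most $s/8$ in the first 5~MeV
above threshold, $s/\sqrt{8}$ in the next 5~MeV, and $s$ thereafter.
Integrating Eq.~(\ref{main}) from $E_{1}$ to $E_{2}$, we get
\begin{equation}
\Delta\theta\leq\Theta+(E_{2}-E_{1})T
+c_{1}\arsinh\frac{s}{8}+c_{2}\arsinh\frac{s}{\sqrt{8}}
+c_{3}\arsinh s+c_{L}L .
\label{test}
\end{equation}
Here $\Theta$ is the increase of the pole term in Eq.~(\ref{phase}), and
$c_{L}$ is the increase of $(2/\pi)\ln[(\Lambda+E)/(\Lambda-E)]$. The step
from $E'=a$ to $E'=b$ has the coefficient $[k(a)-k(b)]/\pi$, with
\[
k(E')=\ln\frac{(E'-E_{1})(\Lambda^{2}-E'E_{1})}
{(E'-E_{2})(\Lambda^{2}-E'E_{2})} .
\]

As reference values we take $w=5$~pb, $T=0$, and $L=1.9$. For
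$\sigma_{t}\approx0.5$~nb, the first means $\varepsilon^{2}\approx1\%$ in the
neutral mode, or 3\% for all of $J/\psi\,\pi\pi$. The last admits any
background for which $|\tilde\sigma|\leq50$~pb on the arc, which is more than
the height of the peak. It already covers an oscillation that fills the whole
band with a delay of 14~GeV$^{-1}$, or 2.8~fm$/c$. The results are given in
Table~\ref{tests}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{||c||c|c|c||}
\hline\hline
 & neutral, & charged, & neutral,\\
 & no pole & no pole & with $\psi(4160)$\\
\hline\hline
interval (MeV) & 4200--4219 & 4178.0--4218.7 & 4200--4219\\
$c_{1}$ & 0.147 & 0.164 & 0.147\\
$c_{2}$ & 0.073 & 0.088 & 0.073\\
$c_{3}$ & 0.169 & 0.236 & 0.169\\
$c_{L}$ & 0.194 & 0.422 & 0.194\\
\hline
pole term $\Theta$ & 0 & 0 & 0.27\\
threshold terms & 0.20 & 0.27 & 0.20\\
background term $c_{L}L$ & 0.37 & 0.80 & 0.37\\
\hline
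upper limit on $\Delta\theta$ & 0.57 & 1.07 & 0.84\\
measured $\Delta\theta$ & $1.01\pm0.10$ & $1.305\pm0.055$ & $0.88\pm0.11$\\
\hline\hline
\end{tabular}
\end{center}
\caption[]{\small
The terms of Eq.~(\ref{test}) for $w=5$~pb, $T=0$, and $L=1.9$. Errors are
propagated linearly. The 7\% systematic error of the neutral mode is treated
as a common normalization, with which the band scales. For the charged mode,
systematic errors are added in quadrature, giving $5.99\pm0.23$~pb and
$32.17\pm1.17$~pb at the end points.}
\label{tests}
\end{table}

Each data set exceeds the pole-free limit by about four standard deviations,
and the threshold supplies at most about one fifth of the measured
$\Delta\theta$. Under the above assumptions there must thus be a pole within
125~MeV of 4210~MeV. The BESIII Breit-Wigner parameters would give
$\Theta=1.37$ on the neutral-mode interval, which is ample.

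Equation~(\ref{test}) also shows what it takes to avoid a pole. We use the
central value for the neutral mode and change one reference value at a time.
The first option is $w\geq170$~pb. A $\DsDs$ pair would then convert into
$J/\psi\,\pi\pi$ about as often as it survives a collision. If the $P$-wave
onset in Eq.~(\ref{onset}) is dropped altogether, one still needs
$w\geq28$~pb. The second option is a background whose continuation reaches
0.7~nb on the arc. The third is an additional delay $T\geq23$~GeV$^{-1}$. The
value $\Delta T=85$~GeV$^{-1}$ of Ref.~\cite{BR} is large enough for this.
However, by Eq.~(\ref{tau}), such a delay amounts to one extra state in the
interaction region for every 74~MeV, so it does not dispense with new states.

Next, let us admit the $\psi(4160)$, with a mass of 4191~MeV, a width of
70~MeV \cite{PDG}, and an arbitrary residue. With a constant band it would
contribute $\Theta=0.85$. This ignores the flatness of the cross section below
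4.18~GeV, which we can exploit by choosing
\begin{equation}
\sigma_{+}=3~\mbox{pb}+25~\mbox{pb}\times
\frac{(E-4160)^{2}+20^{2}}{(E-4191)^{2}+35^{2}} ,
\label{fano}
\end{equation}
where $E$ is now the total energy in MeV. The estimate of $q$ remains valid.
The $\psi(4160)$ pole cancels in $g$, and is replaced by one at
$(4160+20i)$~MeV which contributes only $\Theta=0.27$. Hence the
$\psi(4160)$ and the threshold, which are the ingredients of Ref.~\cite{CG},
together account for at most 0.47 of the measured $0.88\pm0.11$. Our
background allowance can make up the difference, though. So this test falls
short of proving that the required pole is distinct from the $\psi(4160)$.

The inequalities (\ref{main}), (\ref{global}), and (\ref{levels}) are exact
under their stated hypotheses. The quoted significances, in contrast, are
conditional on the band, on Eq.~(\ref{onset}), and on the reference values,
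which are assumed rather than measured. We have also represented
$J/\psi\,\pi\pi$ by finitely many channels, and neglected the thresholds
between 4085~MeV and $E_{0}$, notably $\omega\chi_{c0}$ and
$D^{\ast}\bar{D}^{\ast}\pi$. A finer scan between 4.19 and 4.24~GeV would test
the band and allow a narrower one. Finally, nothing in the derivation is
specific to charmonium. Equation~(\ref{main}) applies to the lower flank of
any threshold enhancement for which assumptions (i) and (ii) hold.

\end{document}
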